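# Resumming the Goldstone contributions to the effective potential in Fermi gauges

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Landau gauge, a shift of the Goldstone squared mass $G$ makes the effective potential and its first derivative infrared finite. Two kinds of singularity survive this shift. In Fermi gauges with $\xi\neq0$ the minimization condition diverges from one-loop order on, and in Landau gauge the second derivative diverges. I resum both. To all orders, the Fermi-gauge field expectation value factorizes into a finite constant $v$, which does not involve $G$, and a soft factor governed by a renormalization group. The resummed potential is real, and approaches the gauge-independent vacuum energy through an exponential tail. In the Abelian Higgs model the tail is a power of the field, with an exponent found exactly. For the Standard Model I obtain the one-loop soft beta functions and the two-loop condition for $v$ in any Fermi gauge. In Landau gauge I sum the leading terms $G^2\ln^\ell G$ at every loop order $\ell$, including photon effects.

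## I. Introduction

The effective potential relates the Higgs vacuum expectation value (VEV) to the Lagrangian parameters of the Standard Model. Near the vacuum the Goldstone bosons are almost massless, and the loop expansion of the potential is singular.

I use the conventions of ref. [1]. The tree-level potential is $\Lambda+m^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2$ with $m^2<0$, and $\phi$ is the background value of $\sigma=\sqrt2\,{\rm Re}\,\Phi^0$. The top quark has the only non-zero Yukawa coupling. Parameters are defined in the $\overline{\rm MS}$ scheme at the scale $Q$, with $d=4-2\epsilon$, and

$$
\kappa=\frac1{16\pi^2},\qquad \overline{\ln}\,X=\ln\frac X{Q^2},\qquad f(X)=\frac{X^2}4\Big(\overline{\ln}\,X-\frac32\Big),\qquad G=m^2+\lambda\phi^2 .\tag{1.1}
$$

At the VEV $v$, the Higgs squared mass is $h=2\lambda v^2$ and the vector squared masses are $W$ and $Z$. The electromagnetic coupling is $e$.

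In Landau gauge the $\ell$-loop potential behaves like $G^{3-\ell}$, up to logarithms. Martin [1] and Elias-Miró, Espinosa and Konstandin [2] showed that these terms sum to $3\kappa f(G+\Delta)$, where $\Delta$ is a self-energy. The Landau-gauge VEV then obeys

$$
m^2+\lambda v_{\rm Lan}^2=-\kappa\widehat\Delta_1-\kappa^2\widehat\Delta_2-\ldots,\tag{1.2}
$$

where the $\widehat\Delta_\ell$ do not contain $G$. The first two are given in section IV of ref. [1]. This result has been extended to full three-loop order [3] and to other models [4]. Espinosa and Konstandin proved that the shift works to all orders [5]. Recently Martin obtained the same condition by treating the bare $G$ as a vertex [6].

Two problems remain. The first concerns the Fermi gauges, with parameters $\xi_W$ and $\xi_B$. There each one-loop Goldstone term becomes, for small $G$,

$$
-\frac\kappa4\,G\,\Xi\left[\ln(G\,\Xi/Q^4)-3\right],\tag{1.3}
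$$

with $\Xi=\xi_Wg^2\phi^2/4$ for a charged mode and $\Xi=(\xi_Wg^2+\xi_Bg'^2)\phi^2/4$ for the neutral one. Espinosa, Garny and Konstandin [7] showed that the mass shift does not cure the divergent derivative of this term. They removed it at one-loop order by redefining the field. The two-loop potential is known, without resummation [8]. Ekstedt and Löfgren [9], working in the Abelian Higgs model, found further gauge-dependent singularities that the shift cannot resum. They argued that only hard momenta contribute to the vacuum energy, and showed this through three loops and for the leading singularities at higher orders.

The second problem arises in Landau gauge. After the shift, the potential still contains terms $G^2\ln^\ell G$, so its second derivative diverges [5]. Such logarithms are well understood in theories without gauge fields [10, 11]. In the Standard Model they also involve the photon, and it will turn out that scalar QED does not describe them.

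In this paper I solve both problems with one effective Lagrangian. The approach is to fix the source rather than the field, as in the theory of magnets and in chiral perturbation theory [10], and to separate hard and soft momenta as in refs. [2, 5, 9]. All statements are made within perturbation theory.

## II. Vacuum energy for a small source

Add $-J\sigma$ to the Euclidean Lagrangian, with constant $J>0$, and let $E(J)$ be the vacuum energy density. Then

$$
\phi=-E'(J),\qquad V_{\rm eff}(\phi)=E+J\phi,\qquad V'_{\rm eff}(\phi)=J .\tag{2.1}
$$

The vacuum is the limit $J\to0$. The tree-level Goldstone squared mass is $J/\phi$, which is positive. In this section $\xi_W>0$ and $\xi_B\geq0$.

With the couplings absorbed into the gauge fields, the Lagrangian is

$$
{\cal L}={\cal L}_{\rm inv}+\frac{(\partial\cdot B)^2}{2\xi_Bg'^2}+\frac{\xi_Wg^2}2\,{\bf b}^2-i\,\partial_\mu{\bf b}\cdot{\bf W}_\mu+\partial_\mu\bar{\bf c}\cdot s{\bf W}_\mu-J\sigma .\tag{2.2}
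$$

Here ${\cal L}_{\rm inv}$ is invariant under the electroweak gauge group, and bold symbols are $SU(2)_L$ triplets. The field $\bf b$ is the auxiliary gauge-fixing field, and $s$ is the $SU(2)_L$ BRST operator, with $s\bar{\bf c}=i{\bf b}$.

Now write $\Phi=\rho\,U(1,0)^T/\sqrt2$ with $U=\exp(i\boldsymbol\theta\cdot\boldsymbol\tau/2)$, so that $\sigma=\frac12\rho\,{\rm tr}\,U$. Define

$$
{\bf n}\cdot\boldsymbol\tau=U\tau_3U^\dagger,\qquad {\bf j}_\mu\cdot\boldsymbol\tau=-2i\,\partial_\mu U\,U^\dagger,\qquad {\bf W}_\mu={\bf j}_\mu+{\bf n}B_\mu+R(U){\bf X}_\mu ,\tag{2.3}
$$

where $R(U)$ is the adjoint rotation. Rotate the fermion doublets by $U^\dagger$ as well. This local change of variables has unit Jacobian in dimensional regularization, so it leaves $E(J)$ unchanged. It also removes $U$ from ${\cal L}_{\rm inv}$.

The heavy fields are $\rho$, ${\bf X}_\mu$ and the top quark. The light fields are $U$, $\bf b$, the ghosts, the gluons, the other fermions, and $B_\mu$, which serves as the photon field. Two useful combinations, both invariant under local $U(1)_Y$ transformations, are

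$$
{\bf j}^\perp_\mu=-{\bf n}\times\partial_\mu{\bf n},\qquad C_\mu=B_\mu+{\bf n}\cdot{\bf j}_\mu .\tag{2.4}
$$

I use two standard results. The first is the large-mass expansion [12]. A dimensionally regularized Euclidean graph is asymptotic to a sum over its subgraphs that contain all heavy lines and are one-particle irreducible in the light lines. Each such subgraph is Taylor expanded in its external momenta and the light masses. Summing over graphs gives the perturbation series of a local Lagrangian ${\cal L}_{\rm eff}$, which is a power series in $J$, derivatives and light fields.

The second is that ${\cal L}_{\rm eff}$ has the symmetries of the original theory, with the non-linear ones taking their usual form after a local redefinition of the light fields [13]. The constraints in the present case are:

1. Global $SU(2)_L$ holds, with $J$ regarded as a component of a doublet.
2. Local $U(1)_Y$ is broken only by the free term $(\partial\cdot B)^2$, if that doublet also transforms.
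3. CP, ghost number, the color gauge symmetry, and the chiral symmetries of the massless fermions hold.
4. Apart from the term ${\bf b}^2$, the fields $\bf b$ and $\bar{\bf c}$ occur only differentiated. In particular, ${\bf b}^2$ is not corrected.
5. BRST symmetry holds at $J=0$.

Equation (1.3) comes from momenta with $k^4\sim J$. I therefore assign the weights

$$
[U]=[{\bf c}]=0,\qquad[\partial]=[B]=1,\qquad[{\bf b}]=[\bar{\bf c}]=2,\qquad[J]=4,\tag{2.5}
$$

with canonical weights for gluons and fermions. The terms of weight at most 4 fall into three classes.

A term containing $J$ must be $J$ times a function of $U$. The only function of $U$ with the quantum numbers of $\Phi$ is $U(1,0)^T$. By CP, the term is a real multiple of $J\,{\rm tr}\,U$.

Next consider terms without $J$, $\bf b$ or $\bar{\bf c}$. By ghost number they contain no $\bf c$, and so they must be BRST invariant by themselves. Since $sU$ is an arbitrary local variation of $U$, they do not depend on $U$. What remains is a constant $V_{\rm min}$ and the Lagrangian ${\cal L}_{\rm light}$ of massless QED and QCD.

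Finally, $\partial{\bf b}$ and $\partial\bar{\bf c}$ have weight 3, so at most one of them can appear. The factor $\partial_\mu{\bf b}$ must multiply a $U(1)_Y$-invariant triplet of weight 1. The candidates are ${\bf j}^\perp_\mu$, $C_\mu{\bf n}$ and $\partial_\mu{\bf n}$. The last is excluded by CP, which, combined with a global rotation, reverses $\bf n$ and $C_\mu$ relative to ${\bf j}_\mu$. BRST symmetry then fixes the ghost term.

The result is

$$
{\cal L}_{\rm eff}=V_{\rm min}+{\cal L}_{\rm light}+\frac{(\partial\cdot B)^2}{2\xi_Bg'^2}+\frac{\xi_Wg^2}2{\bf b}^2-i\,\partial_\mu{\bf b}\cdot{\bf Y}_\mu+\partial_\mu\bar{\bf c}\cdot s{\bf Y}_\mu-\frac{Jv}2\,{\rm tr}\,U+\ldots,\tag{2.6}
$$

$$
{\bf Y}_\mu=z_1\,{\bf j}^\perp_\mu+z_2\,C_\mu{\bf n},\tag{2.7}
$$

with $z_1=z_2=1$ at tree level. Equation (2.6) defines $v$ in a Fermi gauge. The omitted terms have weight at least 6, because a Lorentz scalar of weight 5 would need a chirality-flipping fermion bilinear.

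The list of weight-4 terms is complete, so they define a renormalizable theory, which I call the soft theory. It is renormalized in $\overline{\rm MS}$ at its own scale $\mu$. After rescaling $\bf b$ and $\bar{\bf c}$, its couplings are $g_3$ and

$$
x=\frac{\kappa\,\xi_Wg^2}{z_1^2},\qquad r=\frac{z_2}{z_1},\qquad y=\kappa\,\xi_Bg'^2,\qquad u=\kappa e^2 .\tag{2.8}
$$

Integrating out $\bf b$ and the longitudinal part of $B_\mu$ gives the Goldstone propagators

$$
\langle\theta_a\theta_a\rangle=\frac{16\pi^2x_a}{k^4+m_a^4},\qquad m_a^4=4\pi^2x_aJv,\qquad x_1=x_2=x,\quad x_3=\frac x{r^2}+y .\tag{2.9}
$$

One infrared subtlety must be dealt with. At three-loop order, doubled photon propagators diverge, as they do in Landau gauge [3]. The cause is a photon mass induced by $J$. For constant $B_\mu$, the charged loop is

$$
\int_k\ln\left[(k^2+r\,k\cdot B)^2+m_1^4\right]={\rm const}+\frac\pi4\,\kappa r^2m_1^2B^2+\ldots,\tag{2.10}
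$$

as one sees by shifting $k\to k-rB/2$. Here $\int_k=\int d^dk/(2\pi)^d$. I include this positive mass term in the propagator and subtract it as a vertex. It has weight 4, so it does not affect the scaling with $J$. It produces logarithms of couplings from three-loop order on. The other massless fields cannot acquire masses, by constraints 3 and 4.

All soft propagators are homogeneous under the weights (2.5). A connected vacuum graph with vertices of weights $w_i$ therefore scales as $J^{1+\sum_i(w_i-4)/4}$, up to logarithms. It follows that, to all orders,

$$
\boxed{\;E(J)=V_{\rm min}-Jv\,S\!\left(Jv/\mu^4;\,x,r,y,u,g_3\right)+{\cal O}(J^{3/2}),\;}\tag{2.11}
$$

where $S$ is computed in the soft theory alone, and the error estimate holds up to logarithms. The quantities $V_{\rm min}$ and $v$ are renormalized matching coefficients. They are finite, and do not depend on $J$ or on the Goldstone mass.

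At every loop order, eq. (2.11) gives $E\to V_{\rm min}$ as $J\to0$. Furthermore, $V_{\rm min}$ is gauge independent. At $J=0$ the ghost determinant cancels the integral over $U$ and $\bf b$, and the longitudinal part of $B_\mu$ decouples. So $V_{\rm min}$ equals the Landau-gauge minimum value found in ref. [1]. The loop expansion of $E$ is the $\hbar$ expansion of ref. [14], regulated by $J$. This therefore establishes the proposal of ref. [9] to all orders.

## III. Resummation in Fermi gauges

The one-loop soft energy is $\kappa\sum_a[f(im_a^2)+f(-im_a^2)]$, with $Q$ replaced by $\mu$. This gives

$$
S=1+\frac\gamma4\left[\ln(J/J_0)-1\right]+{\cal O}(\kappa^2),\tag{3.1}
$$

where

$$
\gamma=\frac{x_1+x_2+x_3}4,\qquad J_0=\frac{\mu^4F_0}{16\pi^2\gamma v},\qquad F_0=\exp\Big(2-\sum_ap_a\ln p_a\Big),\qquad p_a=\frac{x_a}{4\gamma}.\tag{3.2}
$$

Since $E$ does not depend on $\mu$, the quantity $\gamma$ is the one-loop value of the anomalous dimension $d\ln v/d\ln\mu$, taken at fixed $Q$.

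First consider the most singular terms at each loop order. Set $\mu=Q$, and count $J$ and $\phi-v$ as being of order $\kappa$. Through order $\kappa^2$, the only contribution from the remainder in eq. (2.11) is tree-level Higgs exchange, $-J^2/2h$. Equation (2.1) then gives

$$
\phi-v=\frac Jh+\frac{\gamma v}4\ln\frac J{J_0},\qquad V_{\rm eff}-V_{\rm min}=\frac{J^2}{2h}+\frac{\gamma vJ}4 .\tag{3.3}
$$

Writing $J=\gamma vh\,\Omega/4$, the resummed potential is

$$
\boxed{\;\widehat V_{\rm eff}=V_{\rm min}+\frac{\gamma^2v^2h}{32}\,\Omega(\Omega+2),\qquad \Omega+\ln\Omega=\frac{4(\phi-v)}{\gamma v}+\ln\frac{4J_0}{\gamma vh}.\;}\tag{3.4}
$$

The error is of order $\kappa^{5/2}$, up to logarithms. The second equation has exactly one positive solution for each $\phi$, given by a Lambert function. So $\widehat V_{\rm eff}$ is real, smooth and convex, also for $\phi<v$.

To recover the fixed-order singularities, let $\overline G=2\lambda v(\phi-v)$, which is the shifted Goldstone squared mass to this accuracy. With $t=\ln(\overline Gv/J_0)$, expansion in $\gamma$ gives

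$$
\widehat V_{\rm eff}-V_{\rm min}=\frac{\overline G^2}{4\lambda}-\frac{\gamma v^2\overline G}4(t-1)+\frac{\gamma^2v^2h}{32}\,t^2-\frac{\gamma^3v^2h^2}{128\,\overline G}\,t^2+\ldots\tag{3.5}
$$

The second term is the sum of eq. (1.3) over the three modes. The later terms, of order $\xi^\ell\,\overline G^{\,2-\ell}$, are singular even though the mass has been shifted, as observed in ref. [9]. They arise from inverting the first of eqs. (3.3) perturbatively.

For $\Omega\ll1$ the power corrections in eq. (2.11) are negligible, but the logarithms in $S$ can be large. These can all be summed. With ${\cal M}=Jv(\mu)$,

$$
\frac\phi{v(\mu)}=\frac{\partial({\cal M}S)}{\partial{\cal M}},\qquad V_{\rm eff}-V_{\rm min}={\cal M}^2\frac{\partial S}{\partial{\cal M}} .\tag{3.6}
$$

Choose $\mu$ so that $v(\mu)=\phi$. The first equation becomes $\gamma\ln(J/J_0)={\cal O}(\kappa^2)$. Order by order, it determines ${\cal M}/\mu^4$ in terms of the running couplings only. The second equation then gives

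$$
\boxed{\;\widehat V_{\rm eff}(\phi)=V_{\rm min}+\frac{\mu^4}{64\pi^2}\,F,\qquad v(\mu)=\phi .\;}\tag{3.7}
$$

To all orders, $F$ depends only on the soft couplings at the scale $\mu$, and $F=F_0[1+{\cal O}(\kappa)]$. Every logarithm of $J$ has been absorbed into the running.

The dependence of the running on $\xi_B$ follows exactly from the argument of Landau, Khalatnikov and Fradkin [15]. Write the longitudinal part of $B_\mu$ as $\partial_\mu\beta$, and remove it from ${\cal L}_{\rm inv}$ by a $U(1)_Y$ transformation. Then $\beta$ is a free field that appears only as a phase in the source term. Its self-contractions contribute exactly $y/4$ to $d\ln v/d\ln\mu$. The coupling $y$ does not run and does not enter the other beta functions.

The remaining one-loop equations are derived in the Appendix. With $L=\ln(Q^2/\mu^2)$, they are

$$
\frac{d\ln v}{dL}=-\frac18\Big(2x+\frac x{r^2}+y\Big),\qquad \frac{du}{dL}=-\frac{80}9u^2,\tag{3.8}
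$$

$$
\frac{dx}{dL}=\frac{5-3r}2\,x^2+\frac32r^2ux,\qquad\frac{dr}{dL}=\frac54\,r(1-r)\,x+\frac34r^3u .\tag{3.9}
$$

Starting from $r=1$, these sum the leading logarithms at all orders. The first three orders are

$$
\ln\frac\phi{v(Q)}=-\frac{3x+y}8L-\frac{3x(x+u)}{16}L^2-\frac x8\Big(x^2+\frac32xu-\frac{53}{18}u^2\Big)L^3-\ldots,\tag{3.10}
$$

with couplings at $Q$ and $L\simeq\frac12\ln(Q^4/m_1^4)$. If $u$ is neglected, $r$ stays equal to 1, and

$$
\phi=v(Q)\,(1-xL)^{3/8}\exp(-yL/8).\tag{3.11}
$$

The coupling $x$ grows in the infrared, as in the pure-gauge sigma models of ref. [16]. In eq. (3.11), perturbation theory fails at $L\approx1/x$. At that point $\widehat V_{\rm eff}-V_{\rm min}\sim Q^4\exp(-2/x)$, which is smaller than every order of the loop expansion.

The Abelian Higgs model, with unit charge and coupling $g$, can be treated exactly. The only light fields are the phase $\theta$ and the auxiliary field. The enumeration of section II gives

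$$
{\cal L}_{\rm eff}=V_{\rm min}+\frac{(\partial^2\theta)^2}{2\xi g^2}-Jv\cos\theta+\ldots\tag{3.12}
$$

The kinetic term is not corrected, because $\theta$ has no interactions at $J=0$. The argument just given for $\beta$ shows that $v(\mu)=v(Q)(\mu/Q)^{\kappa\xi g^2}$ exactly. Equation (3.7) becomes

$$
\widehat V_{\rm eff}=V_{\rm min}+\frac{F\,Q^4}{64\pi^2}\left(\frac\phi{v(Q)}\right)^{64\pi^2/\xi g^2},\qquad F=\exp(2)\left[1+{\cal O}(\kappa\xi g^2)\right].\tag{3.13}
$$

The exponent receives no corrections. This explains why no solution of $V'_{\rm eff}=0$ was found in ref. [7]: the field vanishes as a small power of $J$. It is also consistent with the lattice result that the four-dimensional model has long-range order only at $\xi=0$ [17].

## IV. The condition for the VEV at two-loop order

In a Fermi gauge, the minimization condition is replaced by the equation relating $v\equiv v(Q)$ to the Lagrangian parameters. If $J$ is set to zero before integrating, all soft loops are scaleless. The bare expectation value is then

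$$
\langle\sigma\rangle=Z_\phi^{1/2}\,Z_v\,v .\tag{4.1}
$$

Here $Z_\phi$ renormalizes the field in the full theory, and $Z_v$ renormalizes $v$ in the soft theory. The left side is the stationary point of the hard part of the potential, as used in refs. [6, 9]. In Landau gauge $Z_v=1$. In general, eq. (3.2) gives

$$
\ln Z_v=\frac{x_1+x_2+x_3}{8\epsilon}+(\text{poles of higher order in the soft couplings}).\tag{4.2}
$$

The self-contractions of $\beta$ are scaleless, and the factors $\exp(\mp y/8\epsilon)$ in $Z_\phi^{1/2}$ and $Z_v$ cancel. So $v$ is independent of $\xi_B$ to all orders, in line with the Abelian result of ref. [9]. It does depend on $\xi_W$.

To find this dependence, I use the non-Abelian form of the transformation of ref. [15]. The ${\bf b}^2$ term in eq. (2.2) is equivalent to imposing $\partial\cdot{\bf W}=\boldsymbol\eta$ and averaging over Gaussian white noise $\boldsymbol\eta$ of strength $\xi_Wg^2$. The ghosts cancel the Jacobian of this constraint. Each configuration is then the transform of a Landau-gauge configuration by $\exp(i\boldsymbol\alpha\cdot\boldsymbol\tau/2)$, with

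$$
\boldsymbol\alpha=(\partial\cdot D)^{-1}\boldsymbol\eta+{\cal O}(\eta^2),\qquad\sigma\to\sigma\Big(1-\frac{\boldsymbol\alpha^2}8\Big)-\frac12\boldsymbol\alpha\cdot{\bf G}+\ldots\tag{4.3}
$$

Here $D$ is the adjoint covariant derivative, and $\bf G$ is the triplet of Cartesian Goldstone fields.

Terms with only noise contractions are scaleless. At two-loop order this leaves one noise contraction and one Landau-gauge propagator. Vectors and scalars do not mix in Landau gauge, so the only surviving term is $\boldsymbol\alpha^2$ with a vector propagator joining two insertions of $\bf W$. Expanding ${\rm tr}\,(\partial\cdot D)^{-2}$ to second order gives

$$
\ln\frac{\langle\sigma\rangle}{\langle\sigma\rangle_{\rm Lan}}=-\frac{\xi_Wg^2}8\sum_i\int_q\frac{g_i^2}{q^2+M_i^2}\int_k\left[\frac{4k_T^2}{k^6(k+q)^2}+\frac{2k_T^2}{k^4(k+q)^4}\right],\tag{4.4}
$$

where $k_T$ is the part of $k$ transverse to $q$. The sum includes $(g_i^2,M_i^2)=(g^2,W)$ twice and $(g^2-e^2,Z)$ once. The photon term is scaleless.

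Let $x_0=\kappa\xi_Wg^2$, $u_i=\kappa g_i^2$ and $l_i=\overline{\ln}\,M_i^2$. The integrals (A.8) and (A.9) give

$$
\ln\frac{\langle\sigma\rangle}{\langle\sigma\rangle_{\rm Lan}}=\frac{x_0}{16}\sum_iu_i\left[\frac3{\epsilon^2}+\frac{1-6l_i}\epsilon+1+\frac{3\pi^2}2-2l_i+6l_i^2\right].\tag{4.5}
$$

The soft couplings in eq. (4.2) are needed at one-loop order. The response of the orientation of $\Phi$ to a slowly varying $\boldsymbol\eta$ is $1/(z_{1,2}\,\partial^2)$ in the soft theory. At this order in the full theory, it is $\langle(\partial\cdot D)^{-1}\rangle$. The hard part of the latter gives

$$
\frac1{z_1}=1+u_WP_W+u_ZP_Z,\qquad\frac1{z_2}=1+2u_WP_W,\tag{4.6}
$$

$$
P_i=\frac{d-1}{d\,\kappa}\int_q\frac1{q^2(q^2+M_i^2)}=\frac34\left[\frac1\epsilon+\frac56-l_i+\epsilon\Big(\frac34+\frac{\pi^2}{12}-\frac56l_i+\frac12l_i^2\Big)\right].\tag{4.7}
$$

By eq. (A.10), the bare value of $\kappa\xi_Wg^2$ is $x_0[1-(x_0+3\kappa g^2)/\epsilon]$. Since $3\kappa g^2=u+\sum_iu_i$, the pole that remains in $x_1+x_2+x_3$ is $-3x_0(x_0+u)/\epsilon$. This is precisely the soft counterterm required by eq. (3.9) at $r=1$. The renormalized couplings therefore satisfy

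$$
x_1+x_2+x_3=3x_0+y+4x_0\sum_iu_i\Big(P_i-\frac3{4\epsilon}\Big).\tag{4.8}
$$

The term of order $\epsilon$ must be kept, because it multiplies the pole in eq. (4.2).

The last ingredient follows from the known anomalous dimension (A.10):

$$
\frac12\ln\frac{Z_\phi}{Z_{\phi,\rm Lan}}=-\frac{3x_0+y}{8\epsilon}+\frac{3x_0(x_0+3\kappa g^2)}{16\epsilon^2}-\frac{3x_0(x_0+8\kappa g^2)}{32\epsilon}.\tag{4.9}
$$

Now substitute eqs. (4.2), (4.5), (4.8) and (4.9) into eq. (4.1). The coefficient of $x_0u_i$ in $\ln(v/v_{\rm Lan})$ is

$$
\frac{3-3}{16\epsilon^2}+\frac{(1-6l_i)+4-(5-6l_i)}{16\epsilon}+K(M_i^2),\tag{4.10}
$$

where

$$
K(X)=\frac3{16}\,\overline{\ln}^2X+\frac3{16}\,\overline{\ln}\,X+\frac{\pi^2}{16}-\frac7{32}.\tag{4.11}
$$

Both poles cancel. Nothing was adjusted to achieve this, so it is a two-loop check of the factorization (2.11). The remaining poles involve only soft couplings. They fix the two-loop part of $d\ln v/d\ln\mu$ at $r=1$ to be $\frac38x^2+xu$.

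Combining this result with eq. (1.2), the condition for the VEV in any Fermi gauge is

$$
\boxed{\;m^2+\lambda v^2=-\kappa\widehat\Delta_1-\kappa^2\left\{\widehat\Delta_2-\xi_Wg^2h\left[2g^2K(W)+(g^2-e^2)K(Z)\right]\right\}+{\cal O}(\kappa^3).\;}\tag{4.12}
$$

It is real and finite, and its right side does not contain $G$.

## V. The remaining logarithms in Landau gauge

For $\xi_W=\xi_B=0$ the same ${\cal L}_{\rm eff}$ applies, but the soft momenta now have $k^2\sim J$. The appropriate weights are $[J]=2$, with weight 1 for $\boldsymbol\theta$, $\bf b$, $\bf c$, $\bar{\bf c}$, $B$ and $\partial$. The factors $J$ and $\partial{\bf b}$ each have weight 2, so a term of weight at most 4 contains at most two of them. Besides the expansion of eq. (2.6), constraints 1–5 allow only $J^2$, $JB^2$ and $(\partial{\bf b})^2$. Using $\partial\cdot B=0$,

$$
\begin{aligned}
{\cal L}_{\rm eff}={}&V_{\rm min}-Jv-\frac\chi2J^2+\frac{Jv}8\boldsymbol\theta^2+\frac\omega2B^2+\frac{N_1}2(\partial{\bf b}_\perp)^2+\frac{N_2}2(\partial b_3)^2+{\cal L}_{\rm light}\\
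&-i\,\partial_\mu{\bf b}_\perp\cdot\big(z_1\partial_\mu\boldsymbol\theta_\perp+z_2B_\mu\tilde{\boldsymbol\theta}\big)-iz_2\,\partial_\mu b_3\,\partial_\mu\theta_3+\text{ghosts}+\ldots
\end{aligned}\tag{5.1}
$$

Here $\perp$ denotes the components 1 and 2, $\tilde{\boldsymbol\theta}=(-\theta_2,\theta_1)$, and $\omega$ is proportional to $J$. Tree-level exchange of $\rho$ and $\bf X$ gives $\chi=1/h$, $N_1=N_2=4/v^2$ and $\omega=0$. The charged Goldstone, neutral Goldstone and photon squared masses are

$$
G_c=\frac{JvN_1}{4z_1^2},\qquad G_n=\frac{JvN_2}{4z_2^2},\qquad m_\gamma^2=e^2\omega .\tag{5.2}
$$

The neutral Goldstone is free, so $G_n$ does not run. The photon vertex vanishes for constant $\boldsymbol\theta$, so $Jv$ does not run either. At $x=0$, the Appendix shows that $z_2$ is constant and that $d\ln z_1/dL=-\frac34r^2u$.

Three more one-loop logarithms are needed. The first comes from two photon vertices joined by a photon and by $\langle\theta\theta\rangle=N_1/z_1^2k^2$. It gives $d\ln N_1/dL=\frac34r^2u$. Thus $N_1$ and $1/z_1$ are both proportional to $r$, and

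$$
G_c=r^3J/v,\qquad G_n=J/v .\tag{5.3}
$$

The initial slope is $d\ln G_c/dL=9u/4$, whereas scalar QED would give $3u$.

The second comes from the charged loop in a constant photon field, $\int_k\ln[(k^2+r\,k\cdot B)^2+G_ck^2]$. Its term of order $G_cB^2$ is $3r^2G_c\int_k(k\cdot B)^2/k^6$. The third comes from the one-loop vacuum energy of the three Goldstones and the massive photon. They give

$$
\frac{d\omega}{dL}=\frac32\kappa r^2G_c,\qquad J^2\frac{d\chi}{dL}=\frac\kappa2\left(G_n^2+2G_c^2+3m_\gamma^4\right).\tag{5.4}
$$

With $u_0=u(Q)$ and $\nu=m_\gamma^2v/J$, the solution is

$$
u=\frac{u_0}{1+\frac{80}9u_0L},\qquad\frac1{r^2}=1-\frac{27}{160}\ln\Big(1+\frac{80}9u_0L\Big),\qquad\nu=\frac32u\int_0^Lr^5\,dL',\tag{5.5}
$$

$$
\chi=\frac{1+\kappa\lambda I(L)}h,\qquad I(L)=\int_0^L\left(1+2r^6+3\nu^2\right)dL' .\tag{5.6}
$$

At leading-logarithmic accuracy, $E=V_{\rm min}-Jv-\chi J^2/2$ with $\mu^2=J/v$. Derivatives of $\chi$ are subleading, and so is the difference between $\ln(J/v)$ and $\ln\overline G$. For $0<\overline G\ll h$, the Legendre transform is therefore

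$$
\boxed{\;\widehat V_{\rm eff}=V_{\rm min}+\frac{\overline G^2}{4\lambda\left[1+\kappa\lambda\,I(-\overline{\ln}\,\overline G)\right]} .\;}\tag{5.7}
$$

The second derivative is $h/(1+\kappa\lambda I)$. It decreases slowly and stays positive wherever the soft coupling $r^2u$ is perturbative. The one-loop second derivative instead tends to $-\infty$.

For comparison with fixed orders, $I=3L+\frac92u_0L^2-\frac{25}{12}u_0^2L^3+\ldots$. The coefficients $a_\ell$ of $\kappa^\ell\,\overline G^2\,\overline{\ln}^{\,\ell}\overline G$ are then

$$
a_1=\frac34,\qquad a_2=\frac94\lambda-\frac98e^2,\qquad a_3=\frac{27}4\lambda^2-\frac{27}4\lambda e^2-\frac{25}{48}e^4 .\tag{5.8}
$$

The first two agree with eqs. (30) and (32) of ref. [5], which were extracted from the full one- and two-loop potentials. The third is a prediction. It assumes that the photon mass regulating the three-loop divergence of ref. [3] is proportional to $\overline G$, as the induced mass is.

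## VI. Size of the effects

The sizes can be read off from the formulas above. Take $g=0.648$, $g'=0.359$ and $v=247$ GeV at $Q=173$ GeV, as in ref. [1]. Then $\gamma\approx0.0020\,\xi_W+0.0002\,\xi_B$. For $\xi_W=\xi_B=1$, the tail of eq. (3.4) falls exponentially on the scale $\gamma v/4\approx0.14$ GeV in $\phi$. The gauge dependence in eq. (4.12) is much smaller, $v-v_{\rm Lan}\approx2.6\,\xi_W$ MeV. By contrast, the one-loop VEV obtained from the $\hbar$ expansion of $V'_{\rm eff}=0$ is infinite for any non-zero gauge parameter.

## VII. Outlook

The infrared singularities of the Fermi-gauge potential are described, to all orders, by the soft theory (2.6) and a Legendre transform. Once they are separated, the vacuum energy and the VEV are determined without reference to $G$, as was known before in Landau gauge. The same Lagrangian sums the leading logarithms that the Landau-gauge mass shift leaves behind.

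The factorization (2.11), the form (3.7) and the exponent in eq. (3.13) hold to all orders. The explicit Standard Model running has leading-logarithmic accuracy. The next order needs the two-loop soft renormalization group functions for general $r$. I make no claim about the region where the soft couplings become strong. Light fermion masses would add thresholds to the running of $u$, and CP violation would allow a term $\partial_\mu{\bf n}$ in eq. (2.7).

I have not expanded the full two-loop Fermi-gauge potential of ref. [8], or the three-loop potential of ref. [3]. Doing so would provide further tests of eq. (4.12) and of $a_3$, respectively.

## Appendix: Soft beta functions and loop integrals

At $J=0$, the soft theory is equivalent to the equation

$$
\partial_\mu\left({\bf j}^\perp_\mu+rC_\mu{\bf n}\right)=\boldsymbol\eta,\tag{A.1}
$$

with white noise of strength $16\pi^2x$. The photon fluctuation $a_\mu$ can be taken transverse, since $\beta$ decouples. Closed loops of $\bf b$ and $\boldsymbol\theta$ cancel against ghost loops. The running of $u$ therefore comes only from the light fermions, which have $\frac43\sum N_cq_f^2=\frac{80}9$.

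The one-loop term in the effective action that is linear in $\bf b$ is $-i\partial_\mu{\bf b}\cdot\langle{\bf Y}^{(2)}_\mu\rangle$. Here ${\bf Y}^{(2)}$ is the part of $\bf Y$ quadratic in the fluctuations, which obey the linearization of eq. (A.1) about a background. In a momentum shell of width $dL$,

$$
\langle\partial^{-2}\eta_a\,\partial^{-2}\eta_b\rangle=\delta_{ab}\,x\,dL,\qquad\langle a_\mu(-\partial^2)^{-1}a_\nu\rangle=\frac34\delta_{\mu\nu}\,u\,dL,\tag{A.2}
$$

and $\partial_\mu\partial_\nu/\partial^2$ averages to $\delta_{\mu\nu}/4$. Two backgrounds suffice, each taken to first order. Both solve eq. (A.1) without noise. Their normalizations are protected by $U(1)_Y$ and by rotations about the first axis, respectively.

For $z_2$, take $U=1$ and constant $B_\mu$. To the order needed, ${\bf n}=(\tilde{\boldsymbol\theta},\,1-\boldsymbol\theta_\perp^2/2)$ and ${\bf n}\cdot{\bf j}_\mu=\partial_\mu\theta_3+\frac12\tilde{\boldsymbol\theta}\cdot\partial_\mu\boldsymbol\theta_\perp$. Then

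$$
\partial^2\boldsymbol\theta_\perp+rB\cdot\partial\,\tilde{\boldsymbol\theta}=\boldsymbol\eta_\perp,\qquad\frac{Y^{(2)}_{3\mu}}{z_1}=\Big(\frac r2-1\Big)\tilde{\boldsymbol\theta}\cdot\partial_\mu\boldsymbol\theta_\perp-\frac r2B_\mu\boldsymbol\theta_\perp^2 .\tag{A.3}
$$

Iterating the first equation once gives $\langle\tilde{\boldsymbol\theta}\cdot\partial_\mu\boldsymbol\theta_\perp\rangle=-rB_\mu x\,dL$ and $\langle\boldsymbol\theta^2_\perp\rangle=2x\,dL$. Comparing with the background value $Y_{3\mu}=z_2B_\mu$,

$$
\frac{d\ln z_2}{dL}=-\frac r2\,x .\tag{A.4}
$$

For $z_1$, use Euler angles, $U=\exp(i\vartheta\tau_1/2)\exp(i\theta_2\tau_2/2)\exp(i\theta_3\tau_3/2)$, with the constant background $\partial_\mu\vartheta=w_\mu$. Then

$$
C_\mu=a_\mu+\partial_\mu\theta_3-\sin\theta_2\,\partial_\mu\vartheta,\qquad\frac{Y_{1\mu}}{z_1}=\cos^2\theta_2\,\partial_\mu\vartheta-r\sin\theta_2\,C_\mu .\tag{A.5}
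$$

In the frame rotating with the background, the linearized equations are

$$
\partial^2\theta_2+r\,w\cdot(\partial\theta_3+a)=\eta_2,\qquad r\left(\partial^2\theta_3-w\cdot\partial\theta_2\right)=\eta_3 .\tag{A.6}
$$

They give $\langle\theta_2^2\rangle=x\,dL$, $\langle\theta_2\partial_\mu\theta_3\rangle=\frac14(1+1/r)w_\mu x\,dL$, and $\langle\theta_2a_\mu\rangle=\frac34rw_\mu u\,dL$. The quadratic part of $Y_{1\mu}/z_1$ is $(r-1)w_\mu\theta_2^2-r\theta_2(\partial_\mu\theta_3+a_\mu)$. Therefore

$$
\frac{d\ln z_1}{dL}=\frac{3r-5}4\,x-\frac34r^2u .\tag{A.7}
$$

Equations (A.4), (A.7) and (2.8) give eq. (3.9). At $r=1$ and $u=0$ the two results coincide, as custodial symmetry requires.

The inner integral in eq. (4.4) follows from one Feynman parameter:

$$
\int_k\left[\frac{4k_T^2}{k^6(k+q)^2}+\frac{2k_T^2}{k^4(k+q)^4}\right]=-\frac{3-2\epsilon}\epsilon\,\frac{\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}\,\frac{(q^2)^{-1-\epsilon}}{(4\pi)^{d/2}} .\tag{A.8}
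$$

The outer integral in eq. (4.4), and the integral in eq. (4.7), are the cases $n=1+\epsilon$ and $n=1$ of

$$
\int_q\frac1{(q^2)^n(q^2+M^2)}=\frac{\Gamma(d/2-n)\,\Gamma(1+n-d/2)}{(4\pi)^{d/2}\,\Gamma(d/2)}\,(M^2)^{d/2-1-n}.\tag{A.9}
$$

Each loop also carries the $\overline{\rm MS}$ factor $[Q^2\exp(\gamma_E)/4\pi]^\epsilon$.

Finally, section IV uses the known gauge dependence of the field anomalous dimension $\gamma_\phi=-d\ln\phi/d\ln Q$ through two loops, and the one-loop running of $x_0=\kappa\xi_Wg^2$ [18]:

$$
\gamma_\phi-\gamma_{\phi,\rm Lan}=\frac{3x_0+y}4+\frac38x_0^2+3\kappa g^2x_0,\qquad\frac{dx_0}{d\ln Q^2}=-x_0\left(x_0+3\kappa g^2\right).\tag{A.10}
$$

## References

[1] S. P. Martin, "Taming the Goldstone contributions to the effective potential," arXiv:1406.2355.

[2] J. Elias-Miró, J. R. Espinosa and T. Konstandin, "Taming infrared divergences in the effective potential," arXiv:1406.2652.

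[3] S. P. Martin, "Effective potential at three loops," arXiv:1709.02397.

[4] N. Kumar and S. P. Martin, arXiv:1605.02059; J. Braathen and M. D. Goodsell, arXiv:1609.06977.

[5] J. R. Espinosa and T. Konstandin, "Resummation of Goldstone infrared divergences: a proof to all orders," arXiv:1712.08068.

[6] S. P. Martin, "Bare effective potential and Goldstone boson anti-resummation," arXiv:2608.04182.

[7] J. R. Espinosa, M. Garny and T. Konstandin, "Interplay of infrared divergences and gauge-dependence of the effective potential," arXiv:1607.08432.

[8] S. P. Martin and H. H. Patel, "Two-loop effective potential for generalized gauge fixing," arXiv:1808.07615.

[9] A. Ekstedt and J. Löfgren, "On the relationship between gauge dependence and IR divergences in the $\hbar$-expansion of the effective potential," arXiv:1810.01416.

[10] D. J. Wallace and R. K. P. Zia, Phys. Rev. B 12, 5340 (1975); J. Gasser and H. Leutwyler, Annals Phys. 158, 142 (1984); P. Hasenfratz and H. Leutwyler, Nucl. Phys. B 343, 241 (1990).

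[11] A. V. Manohar and E. Nardoni, "Renormalization group improvement of the effective potential: an EFT approach," arXiv:2010.15806.

[12] V. A. Smirnov, Commun. Math. Phys. 134, 109 (1990); *Applied Asymptotic Expansions in Momenta and Masses* (Springer, 2002).

[13] S. Coleman, J. Wess and B. Zumino, Phys. Rev. 177, 2239 (1969); S. Weinberg, *The Quantum Theory of Fields*, Vol. II (Cambridge, 1996), chapters 16, 17 and 19.

[14] H. H. Patel and M. J. Ramsey-Musolf, arXiv:1101.4665.

[15] L. D. Landau and I. M. Khalatnikov, Sov. Phys. JETP 2, 69 (1956); E. S. Fradkin, Sov. Phys. JETP 2, 361 (1956). For the non-Abelian case see T. De Meerleer, D. Dudal, S. P. Sorella, P. Dall'Olio and A. Bashir, Phys. Rev. D 97, 074017 (2018).

[16] H. Hata and T. Kugo, Phys. Rev. D 32, 938 (1985).

[17] T. Kennedy and C. King, Commun. Math. Phys. 104, 327 (1986); C. Borgs and F. Nill, Commun. Math. Phys. 104, 349 (1986).

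[18] M. E. Machacek and M. T. Vaughn, Nucl. Phys. B 222, 83 (1983); L. Di Luzio and L. Mihaila, arXiv:1404.7450.
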